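\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{tb}[thm]{Table}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fu}{\mathfrak u}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hypersurfaces and envelopes of horospheres]{Hypersurfaces and envelopes of horospheres in the noncompact Grassmann manifold $SU_{2,m}/S(U_2U_m)$}
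\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the hypersurfaces in $SU_{2,m}/S(U_2U_m)$, $m\geq2$, whose maximal quaternionic subbundle is invariant under the shape operator. The classification of Berndt and Suh contains an exceptional case, which they conjectured to be empty. We disprove this conjecture for every $m\geq 3$. The exceptional hypersurfaces are the envelopes of horospheres whose centers move horizontally at infinity, and there is an infinite-dimensional family of complete ones. We determine all complete ones, show that the conjecture holds for constant mean curvature, and add two families of tubes to the list.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Much of the theory of real hypersurfaces in Hermitian symmetric spaces asks which hypersurfaces have a shape that is compatible with the parallel structures of the ambient space. The noncompact Grassmann manifold $\bar M=SU_{2,m}/S(U_2U_m)$, $m\geq2$, has two such structures, a K\"ahler structure $J$ and a quaternionic K\"ahler structure $\fJ$. Let $M$ be a smooth immersed hypersurface in $\bar M$ with unit normal $N$, second fundamental form $h$ and shape operator $A$. The maximal complex subbundle $\cC$ and the maximal quaternionic subbundle $\cQ$ of $TM$ are the orthogonal complements of $\cC^\perp=\R JN$ and $\cQ^\perp=\fJ N$. One calls $M$ a Hopf hypersurface if $h(\cC,\cC^\perp)=0$. We scale the metric so that the minimum of the sectional curvature is $-4$.

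Berndt and Suh \cite{BS2} studied the Hopf hypersurfaces with $h(\cQ,\cQ^\perp)=0$. Their list consists of the tubes around $SU_{2,m-1}/S(U_2U_{m-1})$, the tubes around $\HH H^{m/2}$, the horospheres with singular center, and one undecided case:
\begin{itemize}
\item[(E)] $JN\perp\fJ N$, and $\sqrt2$, $0$, $1/\sqrt2$ are principal curvatures, the first two with eigenspaces $\R JN\oplus\fJ N$ and $J\fJ N$. There is at least one further principal curvature. The eigenspace of each further one is mapped by $J$ and $\fJ$ into the eigenspace of $1/\sqrt2$.
\end{itemize}
They conjectured that (E) does not occur. Lee and Loo \cite{LL} proved that $h(\cQ,\cQ^\perp)=0$ implies the Hopf condition, and confirmed the conjecture for hypersurfaces with constant principal curvatures. In this article we show that the conjecture is false, and we describe all the hypersurfaces concerned.

We begin with the new examples. Regard $\bar M$ as the set of negative definite $2$-planes in $\C^{2,m}$. The singular points at infinity of type $JX\perp\fJ X$ form the manifold $\Sigma$ of totally isotropic $2$-planes. We call a submanifold $L\subset\Sigma$ \emph{horizontal} if $T_PL\subset\Hom(P,P^\perp/P)$ for all $P\in L$. A \emph{horizontal family} of dimension $k$ consists of a $k$-dimensional horizontal submanifold $L$ and a smooth function $\psi$ on $L\times\bar M$ such that each $\psi(s,\cdot)/\sqrt2$ is a Busemann function with center $s$. For given $L$ and a fixed $o\in\bar M$, the function $\psi(\cdot,o)$ can be prescribed freely and determines $\psi$. The \emph{envelope} of the family is
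\[
\cE=\{(s,x)\in L\times\bar M\mid \psi(s,x)=0,\ d_s\psi(s,x)=0\}.
\]
Its \emph{regular part} consists of the points at which the Hessian of $\psi$ in $s$ is nondegenerate, and we map it to $\bar M$ by $(s,x)\mapsto x$. For $k=0$ and $L$ a point we get a horosphere.

\begin{thm}\label{existence}
Let $m\geq3$.
\begin{itemize}
\item[(i)] Every horizontal family has dimension $k\leq m-2$. If $k\geq1$, the regular part of its envelope is a nonempty hypersurface with $h(\cC,\cC^\perp)=0$ and $h(\cQ,\cQ^\perp)=0$, and it satisfies {\rm(E)} on an open dense subset.
\item[(ii)] Let $1\leq k\leq m-2$, let $\Omega\subset\R^k$ be a bounded convex domain, and let $\rho$ be a smooth positive concave function on $\Omega$ tending to $0$ at $\partial\Omega$. These data define a horizontal family of dimension $k$ whose envelope is everywhere regular and is a connected, closed, embedded hypersurface. It is real analytic if $\rho$ is, and it determines $(\Omega,\rho)$.
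\end{itemize}
\end{thm}

As the isometry group is finite-dimensional, the complete counterexamples form an infinite-dimensional family even up to congruence. Our main result is the following classification.

\begin{thm}\label{main}
A connected hypersurface $M$ in $SU_{2,m}/S(U_2U_m)$, $m\geq2$, satisfies $h(\cQ,\cQ^\perp)=0$ if and only if it is an open part of
\begin{itemize}
\item[(i)] a tube around a totally geodesic $SU_{2,m-1}/S(U_2U_{m-1})$, or
\item[(ii)] a tube around a totally geodesic $\C H^m=SU_{1,m}/S(U_1U_m)$, or
\item[(iii)] a tube around a totally geodesic $\HH H^n=Sp_{1,n}/Sp_1Sp_n$, where $m=2n$, or
\item[(iv)] a tube around a totally geodesic $Sp_2(\R)/U_2$, where $m=2$, or
\item[(v)] a horosphere whose center is singular of type $JX\in\fJ X$,
\end{itemize}
or if
\begin{itemize}
\item[(vi)] near each point of an open dense subset, $M$ is an open part of the regular part of the envelope of a horizontal family of dimension $k\in\{0,\dots,m-2\}$.
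\end{itemize}
All these hypersurfaces are Hopf.
\end{thm}

The embeddings in (i)--(iv) are specified in Section \ref{tubes}. The dense subset in (vi) is the set where the Gauss map $M\to\Sigma$ has locally constant rank. A criterion valid at every point is that this Gauss map is horizontal (Proposition \ref{gauss}).

The tubes in (ii) for $m\geq3$ and those in (iv) are well-known homogeneous hypersurfaces (see \cite{BT}), but they are absent from the lists in \cite{BS2} and \cite{LL}. Family (ii) comes from the second root $\beta=\tanh r$ of the equation $\beta^2-2\coth(2r)\beta+1=0$, of which only $\beta=\coth r$ is retained in \cite{BS2}. Family (iv) arises because the subbundle $\cC\cap\cQ\cap J\cQ$, which is used there to bound the Hopf principal curvature, is zero for $m=2$. For this reason we prove Theorem \ref{main} from the beginning. The last assertion of the theorem, which we recover along the way, is due to Lee and Loo.

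Next we determine the complete hypersurfaces. Let $v\in\C^{2,m}$ be a nonzero null vector. The negative lines in $v^\perp/\C v$ form a complex hyperbolic space $\C H^{m-1}$, which we give holomorphic sectional curvature $-4$. Define $\pi_v:\bar M\to\C H^{m-1}$ by $x\mapsto (x\cap v^\perp) \bmod \C v$. Let $a_v(x)$ be the logarithm of the length of the orthogonal projection of $v$ onto $x$.

\begin{thm}\label{complete}
The complete connected hypersurfaces of type {\rm(vi)} are exactly the hypersurfaces
\[
M_f=\{x\in\bar M\mid a_v(x)+f(\pi_v(x))=0\},
\]
where $v$ is a nonzero null vector and $f$ is a smooth function on $\C H^{m-1}$ with
\begin{equation}\label{fcond}
|\grad f|=1,\qquad \nabla_{J\grad f}\grad f=2J\grad f .
\end{equation}
In particular, they are closed, embedded and diffeomorphic to $\R^{4m-1}$.
\end{thm}

Condition \eqref{fcond} says that the level sets of $f$ are parallel Hopf hypersurfaces with Hopf principal curvature $2$. Finally, the conjecture becomes true under an assumption that is weaker than the one in \cite{LL}.

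\begin{thm}\label{cmc}
A connected hypersurface with $h(\cQ,\cQ^\perp)=0$ has constant mean curvature if and only if it is an open part of one of the tubes {\rm(i)--(iv)} or of a horosphere with singular center.
\end{thm}

Envelopes of horospheres and the Gauss map to the boundary at infinity are classical tools in real hyperbolic space; see Epstein \cite{Ep}. In complex hyperbolic space, Ivey and Ryan \cite{IR} constructed Hopf hypersurfaces from contact curves at infinity. Cho, Kimura and Ortega \cite{CKO} used horizontal submanifolds of twistor spaces to find Hopf hypersurfaces with Hopf principal curvature $2$ other than horospheres. These are the rank one counterparts of case (E).

Sections \ref{curvature} and \ref{horo} collect what we need about the curvature and the horospheres of $\bar M$, and Section \ref{tubes} treats the tubes. In Section \ref{envelopes} we study envelopes and prove Theorem \ref{existence}. Theorems \ref{main} and \ref{cmc} are proved in Section \ref{proof}, and Theorem \ref{complete} in Section \ref{global}. For the compact dual $SU_{2+m}/S(U_2U_m)$, $m\geq3$, where only tubes occur, we refer to \cite{BS1}.

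\section{Curvature of $SU_{2,m}/S(U_2U_m)$}\label{curvature}

The Hermitian form $\langle\cdot,\cdot\rangle$ of $\C^{2,m}$ is antilinear in its first argument and has two negative and $m$ positive squares. We have $T_x\bar M=\Hom(x,x^\perp)$. Orthonormal bases of $x$ and $x^\perp$ identify this space with $M_{m,2}(\C)$, and every change of such bases acts on $T_x\bar M$ like an element of $SU_{2,m}$ fixing $x$. For $q\in\fu_2$ we put $J_qX=Xq$. Then
\[
g(X,Y)=\re\tr(X^*Y),\qquad JX=iX,\qquad \fJ=\{J_q\mid q\in\su_2\}.
\]
We write $|X|^2=\tr(X^*X)$ for matrices of any size, and $\HH X=\R X\oplus\fJ X$. The formula $R(X,Y)Z=-[[X,Y],Z]$ for symmetric spaces becomes
\begin{equation}\label{R}
R(X,Y)Z=-(XY^*-YX^*)Z+Z(X^*Y-Y^*X).
\end{equation}
In particular, for $q\in\fu_2$,
\begin{equation}\label{RNq}
R(N,Nq)X=2NqN^*X+X(N^*Nq+qN^*N).
\end{equation}

In suitable bases a unit vector $N$ has the form $aE_{11}+bE_{22}$ with $a\geq b\geq0$. We have $JN\in\fJ N$ if and only if $b=0$, that is, $N$ has rank one. We then say that $N$ is of \emph{type I}. We have $JN\perp\fJ N$ if and only if $a=b$, that is, $N^*N=\frac12I$. We then say that $N$ is of \emph{type II}. These are the singular unit vectors.

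For $N=E_{11}$ the space $\HH N$ consists of the matrices supported in the first row. Its orthogonal complement is $\cQ_1\oplus\cQ_0$, where $\cQ_1$ is supported in the first column and $\cQ_0$ in the second. For $N$ of type II we put $\cD=\{X\mid N^*X=0\}$. For any unit vector $N$, let $A_0$ be the nonnegative square root of $-R(\cdot,N)N$. From \eqref{R} we read off the following table.

\begin{tb}\label{jacobi}
For a singular unit vector $N$ the operator $A_0$ is given by
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
type & eigenvalue & eigenspace & multiplicity\\ \hline
I & $2$ & $\R JN$ & $1$\\
 & $1$ & $\C E_{12}\oplus\cQ_1$ & $2m$\\
 & $0$ & $\R N\oplus\cQ_0$ & $2m-1$\\ \hline
II & $\sqrt2$ & $N\fu_2=\R JN\oplus\fJ N$ & $4$\\
 & $1/\sqrt2$ & $\cD$ & $4m-8$\\
 & $0$ & $iN\fu_2=\R N\oplus J\fJ N$ & $4$\\ \hline
\end{tabular}
\end{center}
\end{tb}

For a hypersurface we use the convention $AX=-\bar\nabla_XN$. The Codazzi equation is then
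\begin{equation}\label{codazzi}
(\nabla_XA)Y-(\nabla_YA)X=-R(X,Y)N .
\end{equation}
We write $c_p(t)=\exp(tN_p)$. If $AX=\mu X$ and $A_0X=\kappa X$, the variation of $c_p$ in the direction $X$ is the parallel translate of $X$ multiplied by
\begin{equation}\label{jf}
\cosh(\kappa t)-\frac{\mu}{\kappa}\sinh(\kappa t)\qquad(\text{by }1-\mu t\text{ if }\kappa=0).
\end{equation}

\section{Horospheres in $SU_{2,m}/S(U_2U_m)$}\label{horo}

A horosphere has shape operator $A_0$ with respect to the normal pointing to its center. Conversely, let $M$ be connected with $A=A_0$. The Jacobi fields \eqref{jf} do not grow as $t\to\infty$, so the geodesics $c_p$ are mutually asymptotic. Hence $M$ is orthogonal to the gradient of a Busemann function and lies in a horosphere. For these notions see \cite{Eb}.

A \emph{frame} of a $2$-plane is a linear isomorphism from $\C^2$ onto it. The adjoint of a linear map $E:\C^2\to\C^{2,m}$ is denoted by $E^\dagger$. For a frame $F$ of $P\in\Sigma$ and a frame $E$ of $x\in\bar M$ we put
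\begin{equation}\label{bF}
b_F(x)=\log|\det E^\dagger F|-\tfrac12\log\det(-E^\dagger E).
\end{equation}
This is finite because $P\cap x^\perp=0$, and it does not depend on $E$. Changing $F$ adds an arbitrary constant.

With respect to $x\oplus x^\perp$, the plane $P$ is the graph of $\sqrt2N$ for a unique vector $N=N_P(x)$ of type II. Take $F=\binom{I}{\sqrt2N}$. The geodesic with initial vector $X$ has orthonormal frames $E(t)=\binom{I+t^2X^*X/2}{tX}+O(t^3)$. Along it,
\[
b_F=-\sqrt2\,t\,g(X,N)+\tfrac{t^2}{2}\bigl(|X|^2-2\re\tr((X^*N)^2)\bigr)+O(t^3).
\]
Comparison with Table \ref{jacobi} gives
\begin{equation}\label{hess}
\grad b_F=-\sqrt2N_P,\qquad \bar\nabla_XN_P=-A_0X .
\end{equation}
Thus the flow lines of $N_P$ are geodesics, and the forward flow does not increase distances. The flow lines are therefore mutually asymptotic, and $b_F/\sqrt2$ is a Busemann function. We identify its center with $P$.

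For fixed $x$, the map $P\mapsto N_P(x)$ is a diffeomorphism from $\Sigma$ onto the set of vectors of type II at $x$. We denote its differential by $\iota:T_P\Sigma\to N\fu_2\oplus\cD$. A curve in $\Sigma$ with frames $F$ is horizontal if and only if $F^\dagger\dot F=0$. For $F=\binom{I}{\sqrt2N}$ we have $\dot F=\binom{0}{\sqrt2\dot N}$ and $F^\dagger\dot F=2N^*\dot N$. So $\iota$ maps the horizontal vectors onto $\cD$. Moreover, the orthogonal complement of the image of $N$ in $x^\perp$ is isometric to $P^\perp/P$. With this identification, a horizontal vector $\dot P$ satisfies
\begin{equation}\label{iota}
\iota\dot P=\dot F/\sqrt2\mod P
\end{equation}
whenever the projection of the frame $F$ onto $x$ is orthonormal.

Let $M$ be a hypersurface with a unit normal field $N$ of type II. Its \emph{Gauss map} $\Gamma:M\to\Sigma$ is defined by $N_p=N_{\Gamma(p)}(p)$. We put $S=A_0-A$ on $TM$ and $SN=0$.

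\begin{prop}\label{gauss}
We have $S=\iota\circ d\Gamma$ on $TM$. The map $\Gamma$ is horizontal if and only if $A=\sqrt2$ on $\R JN\oplus\fJ N$ and $A=0$ on $J\fJ N$.
\end{prop}

\begin{proof}
Differentiating $N_p=N_{\Gamma(p)}(p)$ and using \eqref{hess} gives $-AX=-A_0X+\iota(d\Gamma X)$. Hence $\Gamma$ is horizontal if and only if the image of $S$ lies in $\cD$. As $S$ is selfadjoint, this means that $S$ vanishes on $\cD^\perp$. Now use Table \ref{jacobi}.
\end{proof}

We call $M$ \emph{horizontal} if it has a unit normal field of type II with horizontal Gauss map. Such a hypersurface satisfies $h(\cC,\cC^\perp)=0$ and $h(\cQ,\cQ^\perp)=0$. The hypersurfaces in case (E) are horizontal.

\section{Tubes around totally geodesic submanifolds}\label{tubes}

Let $W$ be a complete totally geodesic submanifold, and let $N$ be the inward unit normal of the tube of radius $r>0$ around $W$. At a point $p$ of the tube, let $T^+$ be the parallel translate of $T_{c_p(r)}W$ along $c_p$, and let $T^-$ be its orthogonal complement in the tangent space of the tube. Both spaces are invariant under $A_0$, and \eqref{jf} yields
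\begin{equation}\label{tube}
A=A_0\tanh(rA_0)\ \text{ on }T^+,\qquad A=A_0\coth(rA_0)\ \text{ on }T^- .
\end{equation}
Here $\kappa\coth(r\kappa)$ means $1/r$ for $\kappa=0$. The following converse is the usual focal set argument.

\begin{lm}\label{focal}
Let $M$ be a connected hypersurface. Suppose that $TM=T^+\oplus T^-$ is an orthogonal splitting into $A_0$-invariant subbundles such that \eqref{tube} holds with a constant $r>0$. Then $M$ is an open part of the tube of radius $r$ around a complete totally geodesic submanifold, whose tangent space at $c_p(r)$ is the parallel translate of $T^+_p$.
\end{lm}

\begin{proof}
The function \eqref{jf} is proportional to $\cosh(\kappa(r-t))$ on $T^+$, and it vanishes at $t=r$ on $T^-$. Thus $p\mapsto c_p(r)$ is locally a submersion onto a submanifold $W$ with the stated tangent spaces. The shape operator of $W$ with respect to $\dot c_p(r)$ is zero, because the Jacobi fields coming from $T^+$ have derivative zero at $r$. The map $p\mapsto\dot c_p(r)$ is an immersion into the unit normal bundle of $W$, so it is open for dimension reasons. Hence $W$ is totally geodesic. Its complete extension is determined by one tangent space, so it is the same for all points of the connected manifold $M$.
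\end{proof}

We need four totally geodesic submanifolds. Each is determined, up to the action of $SU_{2,m}$, by a tangent space.
\begin{itemize}
\item[(i)] $SU_{2,m-1}/S(U_2U_{m-1})$ consists of the planes orthogonal to a fixed positive vector. Its tangent space consists of the matrices with zero first row.
\item[(ii)] $\C H^m$ consists of the planes containing a fixed negative vector. Its tangent space consists of the matrices with zero first column.
\item[(iii)] $\HH H^n$, $m=2n$, has a $\fJ$-invariant tangent space $T$ with $JT=T^\perp$; see \cite[Section 5]{BS2}.
\item[(iv)] $Sp_2(\R)/U_2$, $m=2$, has the symmetric matrices as its tangent space. This space is $(\C j)^\perp$, where $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{itemize}

Every subspace $T$ with the properties in (iii) is tangent to such an $\HH H^n$. Indeed, the reflection in $T$ is antilinear and commutes with $\fJ$, and so does $X\mapsto\bar Xj$. The reflection is therefore of the form $X\mapsto\tau\bar Xj$ with $\tau\in U_m$, and it is an involution if and only if $\tau\bar\tau=-I$. Thus $z\mapsto\tau\bar z$ is a quaternionic structure on $\C^m$. Hence $m$ is even, and $T$ is unique up to $U_m$. Likewise, for $m=2$ and $N$ of type II we have $\sqrt2N\in U_2$, so $(\C N)^\perp$ is tangent to a submanifold as in (iv).

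In (i) and (ii) all unit normal vectors have rank one, and we may take $N=E_{11}$. In (iii) and (iv) they are of type II. In (iii) we have $\HH JN\subset T^+$ and $\fJ N\subset T^-$, and in (iv) we have $T^-=\R JN$. Table \ref{jacobi} and \eqref{tube} now give the next table.

\begin{tb}\label{tubetable}
The tubes of radius $r$ have the following principal curvatures.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
type I & $\R JN$ & $\fJ N\ominus\R JN$ & $\cQ_1$ & $\cQ_0$\\ \hline
(i) & $2\coth(2r)$ & $\coth(r)$ & $\tanh(r)$ & $0$\\
(ii) & $2\coth(2r)$ & $\tanh(r)$ & $\coth(r)$ & $0$\\ \hline\hline
type II & $\R JN$ & $\fJ N$ & $\cD$ & $J\fJ N$\\ \hline
(iii) & $\sqrt2\tanh(\sqrt2r)$ & $\sqrt2\coth(\sqrt2r)$ & $\frac1{\sqrt2}\tanh\frac r{\sqrt2}$, $\frac1{\sqrt2}\coth\frac r{\sqrt2}$ & $0$\\
(iv) & $\sqrt2\coth(\sqrt2r)$ & $\sqrt2\tanh(\sqrt2r)$ & none & $0$\\ \hline
\end{tabular}
\end{center}
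\end{tb}

So all four families satisfy $h(\cC,\cC^\perp)=0$ and $h(\cQ,\cQ^\perp)=0$. The multiplicities distinguish (ii) from (i) when $m\geq3$, and (iv) from (iii).

\section{Envelopes of horospheres}\label{envelopes}

Let $(L,\psi)$ be a horizontal family of dimension $k$ with envelope $\cE$. At $(s,x)\in\cE$ we put $N=N_s(x)$ and $V=\iota(T_sL)\subset\cD$. Let $\cB$ be the Hessian of $\psi(\cdot,x)$ at its critical point $s$. We define a selfadjoint endomorphism $\cB^\sharp$ of $V$ by $g(\cB^\sharp\iota\sigma,\iota\tau)=\cB(\sigma,\tau)$.

\begin{prop}\label{env}
The regular part of $\cE$ is a horizontal hypersurface with Gauss map $(s,x)\mapsto s$, and
\begin{equation}\label{S}
S=\sqrt2\,(\cB^\sharp)^{-1}\ \text{ on }V,\qquad S=0\ \text{ on }V^\perp .
\end{equation}
Conversely, near a point where its Gauss map has locally constant rank $k$, a horizontal hypersurface is an open part of the regular part of the envelope of a horizontal family of dimension $k$.
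\end{prop}

\begin{proof}
By \eqref{hess}, the gradients in $x$ of $\psi$ and $\partial_\tau\psi$ are $-\sqrt2N$ and $-\sqrt2\iota\tau$. As $\iota$ is injective and $N\perp V$, the envelope is a manifold of dimension $4m-1$. Its tangent vectors are the pairs $(\sigma,X)$ with
\[
X\perp N,\qquad \cB(\sigma,\tau)=\sqrt2\,g(X,\iota\tau)\quad\text{for all }\tau\in T_sL .
\]
So the projection to $\bar M$ is an immersion exactly where $\cB$ is nondegenerate. There $N$ is a unit normal and the Gauss map is $s$. Proposition \ref{gauss} gives $SX=\iota\sigma$, which is \eqref{S}.

For the converse, shrink $M$ so that $\Gamma$ is a submersion with connected fibres onto a horizontal submanifold $L$. Choose frames $F(s)$ of the planes $s\in L$, depending smoothly on $s$. Since $\grad b_{F(\Gamma(p))}$ is normal to $M$ at $p$, the function $p\mapsto b_{F(\Gamma(p))}(p)$ is constant on the fibres of $\Gamma$. After rescaling $F(s)$ it is zero. Put $\psi(s,x)=b_{F(s)}(x)$. Differentiating $\psi(\Gamma(p),p)=0$ gives $d_s\psi(\Gamma(p),p)=0$. So $p\mapsto(\Gamma(p),p)$ is an immersion of $M$ into $\cE$, and hence a local diffeomorphism. Along its image the projection to $\bar M$ is an immersion, so the image consists of regular points.
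\end{proof}

We now compute $\cB$ on the fibre $\cE_{s_0}=\{x\mid(s_0,x)\in\cE\}$. Write
\[
\C^{2,m}=\C^2\oplus\C^{m-2}\oplus\C^2,\qquad \langle z,z'\rangle=z_1^*z_3'+z_2^*z_2'+z_3^*z_1',
\]
in such a way that $s_0$ is the first summand. Every $x\in\bar M$ has a unique frame $E$ with $E^\dagger z=z_1+uz_2+wz_3$, where $u\in M_{2,m-2}(\C)$ and $w\in M_{2,2}(\C)$. The only constraint is
\[
H:=-E^\dagger E=-(w+w^*+uu^*)>0 .
\]
Thus $u$, $H$ and $w-w^*$ are global coordinates on $\bar M$.

Near $s_0$ the planes $s\in L$ have frames with blocks $(I,\Xi(s),\Theta(s))$, where $\Xi(s_0)=0$ and $\Theta(s_0)=0$. By \eqref{bF},
\begin{equation}\label{psi}
\psi(s,x)=\chi(s)+\log|\det(I+u\Xi(s)+w\Theta(s))|-\tfrac12\log\det H
\end{equation}
for some smooth function $\chi$. Horizontality means $d\Theta=-\Xi^*d\Xi$. For $\sigma\in T_{s_0}L$ put $X_\sigma=d\Xi(\sigma)$. In any local coordinates on $L$ we get, at $s_0$,
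\[
d\Theta=0,\qquad \partial_\sigma\partial_\tau\Theta=-X_\sigma^*X_\tau .
\]
Hence $\sigma\mapsto X_\sigma$ is injective, and every $X_\sigma^*X_\tau$ is Hermitian. We put $\cV=\{X_\sigma\mid\sigma\in T_{s_0}L\}$.

The frame $F$ of $s_0$ with blocks $(I,0,0)$ satisfies $E^\dagger F=I$. Its projection onto $x$ has Gram matrix $-H^{-1}$, so $FH^{1/2}$ projects to an orthonormal frame. By \eqref{iota},
\begin{equation}\label{iotaH}
\iota\sigma=X_\sigma H^{1/2}/\sqrt2,\qquad |\iota\sigma|^2=\tfrac12\tr(HX_\sigma^*X_\sigma).
\end{equation}

By \eqref{psi}, the equation $d_s\psi(s_0,x)=0$ reads
\begin{equation}\label{affine}
d\chi(\sigma)+\re\tr(uX_\sigma)=0\quad\text{for all }\sigma\in T_{s_0}L .
\end{equation}
This defines an affine subspace of codimension $k$ in the space of all $u$. The fibre $\cE_{s_0}$ is given by \eqref{affine} and $\det H=e^{2\chi(s_0)}$, so it is nonempty and connected.

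Let primes denote derivatives at $s_0$ along the coordinate line with direction $\sigma$, and write $X=X_\sigma$. Then
\[
\cB(\sigma,\sigma)=\chi''+\re\tr(u\Xi''-wX^*X-(uX)^2).
\]
Since $w+w^*=-H-uu^*$, equation \eqref{iotaH} turns this into
\begin{equation}\label{B}
\begin{aligned}
\cB(\sigma,\sigma)&=|\iota\sigma|^2+\cK_u(\sigma,\sigma),\\
\cK_u(\sigma,\sigma)&=\chi''+\re\tr(u\Xi'')+\tfrac12|Xu|^2-\re\tr((uX)^2).
\end{aligned}
\end{equation}
The form $\cK_u$ depends on $x$ only through $u$.

Let $U\in M_{m-2,2}(\C)$ be orthogonal to $\cV$. Replacing $u$ by $u+tU^*$, with $H$ and $w-w^*$ fixed, defines a line in $\cE_{s_0}$. On this line $\cB$ is a polynomial in $t$, and
\begin{equation}\label{line}
\cB(\sigma,\sigma)=t^2Q_U(X_\sigma)+O(t),\qquad Q_U(X)=\tfrac12|XU^*|^2-\re\tr((U^*X)^2).
\end{equation}

\begin{lm}\label{linalg}
Let $\cV\neq0$ be a real subspace of $M_{m-2,2}(\C)$ such that $X^*Y$ is Hermitian for all $X,Y\in\cV$.
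\begin{itemize}
\item[(a)] $\cV q\perp\cV$ for all $q\in\fu_2$, and $\dim\cV\leq m-2$.
\item[(b)] If $\cV$ contains no matrix of rank two, all its nonzero elements have the same kernel.
\item[(c)] There is $U\perp\cV$ such that $Q_U$ is positive definite on $\cV$.
\item[(d)] If $X\in\cV$ and $X^*X=I$, there is $U\perp\cV$ with $Q_U(X)<0$.
\end{itemize}
\end{lm}

\begin{proof}
(a) The product of a Hermitian and a skew-Hermitian matrix has imaginary trace, so $\cV q\perp\cV$. Let $q_1,q_2,q_3\in\su_2$ anticommute and have square $-I$. Then $\cV,\cV q_1,\cV q_2,\cV q_3$ are mutually orthogonal, so $4\dim\cV\leq4(m-2)$.

(b) Let $X=ya^*$ and $Y=y'a'^*$ be nonzero elements of $\cV$ with $a,a'\in\C^2$ linearly independent. As $X^*Y=(y^*y')\,aa'^*$ is Hermitian, $y^*y'=0$. Then $X+Y$ has rank two, a contradiction.

(c) Let $Y\in\cV$ have maximal matrix rank, and put $U=iY$. Then $U\perp\cV$ by (a), and $Q_U(X)=\frac12|XY^*|^2+|Y^*X|^2$. By (b), $XY^*\neq0$ for all nonzero $X\in\cV$.

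(d) The three spaces $i\cV q_\nu$ are mutually orthogonal and $|X|^2=2$. So for some $\nu$ the projection of $X$ onto $i\cV q_\nu$ has squared length at most $2/3$. Right multiplication by $iq_\nu$ is an isometric involution, so the same bound holds for the projection $Y$ of $iXq_\nu$ onto $\cV$. Put $U=iXq_\nu-Y$. Then $U\perp\cV$ and $|U|^2\geq4/3$.

The matrix $U^*X=iq_\nu-Y^*X$ is Hermitian, and $\re\tr(U^*X\,iq_\nu)=|U|^2$. The Cauchy--Schwarz inequality gives $\tr((U^*X)^2)\geq\frac12|U|^4$. Since $|XU^*|=|U|$, we obtain $Q_U(X)\leq\frac12|U|^2(1-|U|^2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
(i) Lemma \ref{linalg}(a) gives $k\leq m-2$. Let $\theta_1,\dots,\theta_k$ be the eigenvalues of $\cB^\sharp$. By Proposition \ref{env}, the regular part of $\cE$ is horizontal, with the following principal curvatures.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
principal curvature & subspace & dimension\\ \hline
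$\sqrt2$ & $\R JN\oplus\fJ N$ & $4$\\
$0$ & $J\fJ N$ & $3$\\
$1/\sqrt2$ & $\cD\ominus V$ & $4m-8-k$\\
$1/\sqrt2-\sqrt2/\theta_l$, $\ l=1,\dots,k$ & $V$ & $k$\\ \hline
\end{tabular}
\end{center}
By \eqref{iotaH}, Lemma \ref{linalg}(a) also applies to $V$. Hence $JV$ and $\fJ V$ lie in $\cD\ominus V$. So (E) holds at every point of $\cE$ where no $\theta_l$ belongs to $\{0,2,-2\}$.

Take $U$ as in Lemma \ref{linalg}(c) and consider the line \eqref{line} through any point of $\cE$. On this line all $\theta_l$ tend to $\infty$ as $t\to\infty$. So for fixed $\theta$ the polynomial $\det(\cB^\sharp-\theta)$ in $t$ is nonzero and has finitely many roots. The points where (E) holds thus contain an open dense subset of $\cE$.

(ii) Regard $s\in\Omega\subset\R^k$ as a column vector in $\C^{m-2}$, and define $\psi$ by \eqref{psi} with
\[
\Xi(s)=(s,0),\qquad \Theta(s)=-\tfrac12|s|^2E_{11},\qquad \chi=-\log\rho .
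\]
We have $\Theta+\Theta^*+\Xi^*\Xi=0$ and $d\Theta=-\Xi^*d\Xi$, so this is a horizontal family.

We claim that for every $x$, each critical point $s_0$ of $\psi(\cdot,x)$ is a nondegenerate minimum. For $s_0\in\R^k$ the block matrix
\[
\begin{pmatrix}I&0&0\\ \Xi(s_0)&I&0\\ \Theta(s_0)&-\Xi(s_0)^*&I\end{pmatrix}\in SU_{2,m}
\]
maps the frame with parameter $s$ to the one with parameter $s+s_0$. We may therefore assume $s_0=0$ and use \eqref{affine} and \eqref{B}, whose derivation did not use $\psi=0$. Let $u_1$ be the first row of $u$. Then \eqref{affine} says $\re(u_1\sigma)=\rho'/\rho$, and so
\begin{align*}
\cK_u(\sigma,\sigma)&=-\rho''/\rho+(\rho'/\rho)^2+\tfrac12|\sigma|^2|u_1|^2-\re((u_1\sigma)^2)\\
&=-\rho''/\rho+\tfrac12|\sigma|^2|u_1|^2+(\im(u_1\sigma))^2\ \geq\ 0 .
\end{align*}
By \eqref{B} the Hessian is positive definite, as claimed.

The function $\psi(\cdot,x)-\chi$ is continuous on all of $\R^k$, so $\psi(s,x)\to\infty$ as $s\to\partial\Omega$. The basins of the critical points under the negative gradient flow are therefore open sets that partition $\Omega$. Hence there is exactly one critical point $s(x)$. By the implicit function theorem it depends smoothly on $x$, and analytically if $\rho$ is analytic.

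The function $\Phi(x)=\psi(s(x),x)$ has gradient $-\sqrt2N_{s(x)}(x)$. The envelope is everywhere regular and projects diffeomorphically onto the closed hypersurface $\Phi^{-1}(0)$. This hypersurface is connected, because the gradient flow of $\Phi$ retracts $\bar M$ onto it. All fibres $\cE_s$ are nonempty. So the image of the Gauss map determines $\Omega$, and the equation $\psi(\Gamma(p),p)=0$ determines $\rho$. The sign of the normal is fixed here by requiring $A=\sqrt2$ on $\fJ N$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{cmc}}\label{proof}

By Sections \ref{horo}--\ref{envelopes}, the hypersurfaces listed in Theorem \ref{main} satisfy $h(\cC,\cC^\perp)=0$ and $h(\cQ,\cQ^\perp)=0$. In case (vi) these equations extend from the dense subset by continuity.

From now on let $M$ be connected with $h(\cQ,\cQ^\perp)=0$. Define a selfadjoint endomorphism $B$ of $\su_2$ at each point by $A(Nq)=N(Bq)$. As in \cite{BS2}, we extract algebraic relations from the Codazzi equation. Since $\fJ$ is parallel, a section $Y$ of $\cQ$ satisfies
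\begin{equation}\label{nablaQ}
g(\nabla_XY,Nq)=g(Y,J_qAX)\qquad(X\in TM,\ q\in\su_2).
\end{equation}

\begin{lm}\label{relation}
For $X,Y\in\cQ$ and $q\in\su_2$ we have
\begin{equation}\label{rel}
g\bigl((2AJ_qA-J_{Bq}A-AJ_{Bq})X,Y\bigr)=-g\bigl(2NqN^*X+X(N^*Nq+qN^*N),Y\bigr).
\end{equation}
If $AJN=\alpha JN$, the same equation holds for $X,Y\in\cC$, with $q=iI$ and $Bq=\alpha q$.
\end{lm}

\begin{proof}
Applying \eqref{nablaQ} to the sections $AY$ and $Y$ gives
\[
g((\nabla_XA)Y,Nq)=g(AY,J_qAX)-g(Y,J_{Bq}AX).
\]
Antisymmetrize in $X$ and $Y$. Then use \eqref{codazzi}, the symmetry $g(R(X,Y)N,Nq)=g(R(N,Nq)X,Y)$, and \eqref{RNq}. The proof for $\cC$ is the same.
\end{proof}

\begin{prop}\label{key}
The normal vectors of $M$ are all of type I or all of type II. Moreover, the gradient of $\tr B$ at any point has the form $Nq$, where $q\in\su_2$ satisfies $J_qA+AJ_q=0$ on $\cQ$.
\end{prop}

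\begin{proof}
For $X\in\cQ^\perp$ we have $J_qAX\in\HH N$. By \eqref{nablaQ}, the subbundles $\cQ$ and $\cQ^\perp$ are therefore parallel along $\cQ^\perp$. It follows that $(\nabla_XA)X'\in\cQ^\perp$ for $X,X'\in\cQ^\perp$. By \eqref{codazzi}, $R(X,X')N\in\fJ N$.

Write $N=aE_{11}+bE_{22}$, and take $X=N\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $X'=N\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$. Equation \eqref{R} gives
\[
R(X,X')N=2(a^2-b^2)JN .
\]
So $a=b$ or $JN\in\fJ N$. The type is constant because $M$ is connected.

For both types, \eqref{R} shows that $\HH N$ is curvature invariant. For $X\in\cQ^\perp$ and $Y\in\cQ$, equation \eqref{codazzi} now gives
\[
g((\nabla_YA)X,X)=g((\nabla_XA)X,Y)+g(R(N,X)X,Y)=0 .
\]
Summing over an orthonormal basis of $\cQ^\perp$ yields $Y(\tr B)=0$. Thus $\grad\tr B=Nq$ with $q\in\su_2$, and this vector is also orthogonal to the bracket of any two sections $X,Y$ of $\cQ$. By \eqref{nablaQ} we have $g([X,Y],Nq)=g((J_qA+AJ_q)X,Y)$.
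\end{proof}

\subsection{The case $JN\perp\fJ N$}

Here $\cQ=\R JN\oplus J\fJ N\oplus\cD$. Differentiating $N^*N=\frac12I$ shows that $N^*AX$ is skew-Hermitian for all $X$. So the image of $A$ is orthogonal to $J\fJ N$, and $A=0$ on $J\fJ N$.

Let $Bq=\beta q$ with $q^2=-I$. Inserting $X=iNq$ into \eqref{rel} gives $\beta AJN=2JN$. Hence $B=\beta\,{\rm id}$ and $AJN=\alpha JN$ with $\alpha\beta=2$. We orient $M$ so that $\beta>0$. For $q\neq0$ we have $(J_qA+AJ_q)JN=\alpha J_qJN\neq0$. By Proposition \ref{key}, $\beta$ is therefore constant.

If $\beta=\sqrt2$, then $M$ is horizontal by Proposition \ref{gauss}. The rank of $\Gamma$ is locally constant on an open dense set, so Proposition \ref{env} and Lemma \ref{linalg}(a) give (vi).

Now let $\beta\neq\sqrt2$. The subbundle $\cD$ is invariant under $A$, $J$ and $\fJ$. On $\cD$, Lemma \ref{relation} reads
\begin{equation}\label{onD}
(2A-\beta)J_q(2A-\beta)=(\beta^2-2)J_q,\qquad (2A-\alpha)J(2A-\alpha)=(\alpha^2-2)J,
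\end{equation}
where $q\in\su_2$.

Suppose that $m\geq3$, so that $\cD\neq0$. Put $T=(2A-\beta)|_{\cD}$ and $c=\beta^2-2$. For every complex structure $J'\in\fJ$, the first equation gives $J'TJ'^{-1}=cT^{-1}$. Take $J_1,J_2,J_3\in\fJ$ with $J_3=J_1J_2$. Conjugating by $J_2$ and then by $J_1$ gives $J_3TJ_3^{-1}=T$. Hence $T^2=c$, so $c>0$ and $T$ commutes with $\fJ$.

Write $\beta=\sqrt2\coth(\sqrt2r)$ with $r>0$. The possible eigenvalues of $A$ on $\cD$ are $(\beta\mp\sqrt c)/2$, that is,
\[
\lambda_1=\tfrac1{\sqrt2}\tanh\tfrac r{\sqrt2},\qquad\lambda_2=\tfrac1{\sqrt2}\coth\tfrac r{\sqrt2}.
\]
They satisfy $(2\lambda_1-\alpha)(2\lambda_2-\alpha)=\alpha^2-2\neq0$. By the second equation in \eqref{onD}, $J$ interchanges the $\fJ$-invariant eigenspaces $T_{\lambda_1},T_{\lambda_2}\subset\cD$. So \eqref{tube} holds with $T^+=\HH JN\oplus T_{\lambda_1}$ and $T^-=\fJ N\oplus T_{\lambda_2}$. The space $T^+$ is $\fJ$-invariant and $JT^+=(T^+)^\perp$. Lemma \ref{focal} gives (iii).

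For $m=2$ and $\beta>\sqrt2$ we get (iii) in the same way, with $T^+=\HH JN$. For $m=2$ and $\beta<\sqrt2$, write $\beta=\sqrt2\tanh(\sqrt2r)$. Then \eqref{tube} holds with $T^-=\R JN$ and $T^+=(\C N)^\perp$, which gives (iv).

\subsection{The case $JN\in\fJ N$}

At a given point take $N=E_{11}$ and $q_1=\diag(i,-i)$, so that $JN=Nq_1$. Since $N$ has rank one everywhere, $\bar\nabla_XN$ is tangent at $N$ to the manifold of matrices of rank one. That tangent space is $\cQ_0^\perp$. Hence $A\cQ_0=0$ and $A\cQ_1\subset\cQ_1$.

The elements $q\in\su_2$ orthogonal to $q_1$ are the off-diagonal ones, and the nonzero ones interchange $\cQ_0$ and $\cQ_1$. For $X\in\cQ_0$, equation \eqref{rel} gives
\[
AJ_{Bq}X=J_qX\quad(q\perp q_1),\qquad AJ_{Bq_1}X=0 .
\]
By the first equation, $A$ is invertible on $\cQ_1$. The second then gives $J_{Bq_1}\cQ_0\subset\cQ_0$, so $Bq_1=\alpha q_1$ for some $\alpha$. If $q\perp q_1$ is an eigenvector of $B$ with eigenvalue $\beta$, the first equation gives $\beta A={\rm id}$ on $\cQ_1$. Consequently $B=\beta$ on $q_1^\perp$ and $A=1/\beta$ on $\cQ_1$. Finally, \eqref{rel} with $q=q_1$ and $X\in\cQ_1$ gives $2/\beta^2-2\alpha/\beta=-2$, that is,
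\[
\alpha=\beta+1/\beta .
\]

We orient $M$ so that $\beta>0$. The trace of $A|_{\cQ}$ is nonzero, so $A|_{\cQ}$ anticommutes with no $J_q$, $q\neq0$. By Proposition \ref{key}, $\tr B=3\beta+1/\beta$ is constant, and so $\beta$ is constant. There are three possibilities.
\begin{itemize}
\item If $\beta=\coth r$, then \eqref{tube} holds with $T^+=\cQ$, and Lemma \ref{focal} gives (i).
\item If $\beta=\tanh r$, then \eqref{tube} holds with $T^+=\C E_{12}\oplus\cQ_0$, and Lemma \ref{focal} gives (ii).
\item If $\beta=1$, then $A=A_0$, and we get (v) by Section \ref{horo}.
\end{itemize}
This proves Theorem \ref{main}. The proof also shows that the connected hypersurfaces of type (vi) are exactly the horizontal ones.

\begin{proof}[Proof of Theorem \ref{cmc}]
The tubes and horospheres have constant principal curvatures. Conversely, by Theorem \ref{main} it suffices to consider a horizontal hypersurface $M$ with constant mean curvature. Then $\tr S$ is constant.

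Suppose that $\Gamma$ has constant rank $k\geq1$ on some open set. Then $M$ contains a segment of a line \eqref{line}, with $U$ as in Lemma \ref{linalg}(c). On this line $\sqrt2\tr((\cB^\sharp)^{-1})$ is a rational function of $t$. It is positive for large $t$ and tends to $0$, so it is not constant on any interval. By \eqref{S} it equals $\tr S$ on the segment, a contradiction. Hence $S=0$, and $M$ lies in a horosphere.
\end{proof}

\section{Proof of Theorem \ref{complete}}\label{global}

We first study the hypersurfaces $M_f$. Use the coordinates of Section \ref{envelopes}, with $v=(e_2,0,0)$. Then $x\cap v^\perp=\C Ee_1$. So $\pi_v(x)$ has as coordinates the first row of $u$, $H_{11}$ and $\im w_{11}$, and $a_v=\frac12\log(H_{11}/\det H)$. The second row of $u$, the entry $H_{12}$ and the rest of $w-w^*$ complete $(\pi_v,a_v)$ to a diffeomorphism
\begin{equation}\label{product}
\bar M\cong\C H^{m-1}\times\R\times\R^{2m+1}.
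\end{equation}

Let $z\in v^\perp\setminus\C v$ be a null vector. For $y\in\C H^{m-1}$ put $\ell_z(y)=\log|\langle e,z\rangle|$, where $e$ is a unit vector in $y$. Evaluate \eqref{bF} on an orthonormal frame of $x$ whose first vector is orthogonal to $v$. For the frame $F=(z,v)$ this gives
\begin{equation}\label{split}
b_F=a_v+\ell_z\circ\pi_v .
\end{equation}

\begin{lm}\label{Mf}
Let $f$ be a smooth function on $\C H^{m-1}$ with $|\grad f|=1$. Then $M_f$ is a closed hypersurface diffeomorphic to $\R^{4m-1}$, and $N=-\grad(a_v+f\circ\pi_v)/\sqrt2$ is a unit normal field of type II. Its Gauss map is horizontal if and only if \eqref{fcond} holds.
\end{lm}

\begin{proof}
By \eqref{product}, $M_f$ is a graph over $\C H^{m-1}\times\R^{2m+1}$, and $\pi_v|_{M_f}$ is a surjective submersion.

With respect to $y\oplus y^\perp$, a null line in $v^\perp/\C v$ is spanned by $z=\binom1\nu$ with a unit vector $\nu\in T_y\C H^{m-1}$. The expansion preceding \eqref{hess} gives
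\[
\grad\ell_z=-\nu,\qquad \Hess\ell_z(X,X)=|X|^2-\re((X^*\nu)^2).
\]
In particular, $J\nu$ is an eigenvector of $\Hess\ell_z$ with eigenvalue $2$.

Let $z(y)$ span the null line belonging to $\nu=-\grad f(y)$. By \eqref{split}, $N$ is of type II and $\Gamma(x)$ is spanned by $z(\pi_v(x))$ and $v$. So $\Gamma$ is horizontal if and only if $\langle z,dz\rangle=0$. As in Proposition \ref{gauss}, the derivative of the null line in the direction $X$ corresponds to $\dot\nu=(\Hess\ell_z-\Hess f)X$. Moreover, $\langle z,\dot z\rangle=\nu^*\dot\nu$ vanishes if and only if $\dot\nu\perp J\nu$. Thus $\Gamma$ is horizontal if and only if $(\Hess\ell_z-\Hess f)J\nu=0$, which is \eqref{fcond}.
\end{proof}

Now let $M$ be a complete connected horizontal hypersurface. For $p\in M$ let $b_p$ be the function \eqref{bF} with center $\Gamma(p)$ that vanishes at $p$. If $S=0$, then $M$ is a horosphere, and it equals $M_f$ with $f=\ell_z$ by \eqref{split}. So we assume that $S$ does not vanish identically.

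The next lemma is modelled on the completeness of the leaves of minimal relative nullity \cite{Fe}. We need it for several open subsets of $M$, because the rank of $S$ may vary.

\begin{lm}\label{continuation}
Let $\cP$ be an open subset of the bundle of selfadjoint endomorphisms of $T\bar M$, and let $O=\{p\in M\mid S_p\in\cP\}$. Suppose that the rank of $S$ on $O$ attains its maximum $k$ at $p$. Let $(L,\psi)$ be the family given by Proposition \ref{env} near $p$, and put $s_0=\Gamma(p)$. Let $c:[0,1]\to\cE_{s_0}$ be a smooth path starting at $p$ such that, at each regular point of $c$, the endomorphism \eqref{S} belongs to $\cP$. Then all points of $c$ are regular, and $c$ lifts to a path in $M$ on which $\Gamma=s_0$.
\end{lm}

\begin{proof}
The set $O_k$ of points of $O$ with rank $k$ is open. Call $p'\in O_k$ \emph{good} if $\Gamma(p')=s_0$ and the family defined by $M$ near $p'$ has the same germ at $s_0$ as $(L,\psi)$. Near a good point, $M$ is an open part of the regular part of $\cE$. So a lift of $c|_{[0,t]}$ consisting of good points can be continued beyond $t$. Lifts starting at $p$ are unique, since an immersion is locally injective.

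Suppose that such a lift is defined on $[0,t_0)$. It has finite length, so it converges to a point $p'\in M$, and $\Gamma(p')=s_0$. The identities $S\cB^\sharp=\sqrt2\,{\rm id}_V$ and $S|_{V^\perp}=0$ persist in the limit. Hence $c(t_0)$ is regular and $S_{p'}$ is given by \eqref{S}. By hypothesis, $p'\in O_k$.

Thus a neighbourhood of $p'$ is an open part of the envelope of a family $(L',\psi')$, and on it $\Gamma$ is a submersion onto $L'$. This neighbourhood contains good points. Since submersions are open maps, $(L',\psi')$ and $(L,\psi)$ have the same germ at $s_0$. So $p'$ is good, and the lift exists on all of $[0,1]$.
\end{proof}

\begin{lm}\label{rankone}
At no point of $M$ does the image of $S$ contain a matrix of rank two. All eigenvalues of $S$ lie in $[0,\sqrt2]$.
\end{lm}

\begin{proof}
Let $\cP$ be the open set of endomorphisms whose image contains a matrix of rank two. Suppose that $O\neq\emptyset$, and choose $p$ as in Lemma \ref{continuation}. By \eqref{iotaH}, $\cV$ contains a matrix $X_\sigma$ of rank two, and \eqref{S} belongs to $\cP$ at every regular point of $\cE_{s_0}$. So $\cB$ is nondegenerate on the whole connected fibre $\cE_{s_0}$. By \eqref{line} and Lemma \ref{linalg}(c) it is positive definite somewhere, and hence everywhere on the fibre.

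A change of basis in $s_0$ multiplies $\cV$ from the right by an arbitrary invertible matrix, so we may assume $X_\sigma^*X_\sigma=I$. Then \eqref{line} and Lemma \ref{linalg}(d) give points of the fibre where $\cB(\sigma,\sigma)<0$. This contradiction proves the first assertion.

Now let $\cP$ be the open set of endomorphisms with an eigenvalue outside $[0,\sqrt2]$. Again suppose that $O\neq\emptyset$, and choose $p$ as in Lemma \ref{continuation}. By the first assertion and Lemma \ref{linalg}(b), we may assume that all matrices in $\cV$ have zero second column. Then $|\iota\sigma|^2=\frac12H_{11}|X_\sigma|^2$.

Let $\kappa_l$ be the eigenvalues of $\cK_u$ with respect to the form $\frac12|X_\sigma|^2$. By \eqref{B}, the eigenvalues of $\cB^\sharp$ are $1+\kappa_l/H_{11}$. So at a regular point, \eqref{S} belongs to $\cP$ if and only if some $\kappa_l$ is negative. This condition depends only on $u$, and it holds at $p$. Keeping $u$ and $\det H$ fixed, we can join $p$ in $\cE_{s_0}$ to a point with $H_{11}=-\kappa_l$. That point is not regular, contrary to Lemma \ref{continuation}.
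\end{proof}

\begin{prop}\label{foliation}
The map $\Psi:M\times\R\to\bar M$, $(p,t)\mapsto c_p(t)$, is a diffeomorphism. The smooth function $\Phi$ defined by $\Phi(c_p(t))=-\sqrt2\,t$ satisfies $\Phi=\min_{p\in M}b_p$.
\end{prop}

\begin{proof}
The image of $S$ lies in the eigenspace $\cD$ of $A_0$, so $A$ and $A_0$ commute. By Lemma \ref{rankone}, their joint eigenvalues $(\mu,\kappa)$ satisfy $|\mu|\leq\kappa\leq\sqrt2$. So \eqref{jf} is at least $e^{-\sqrt2|t|}$, and
\[
\Psi^*g\geq dt^2+e^{-2\sqrt2|t|}g_M .
\]
Thus $\Psi^*g$ is a complete Riemannian metric. Hence $\Psi$ is a covering map, and it is a diffeomorphism because $\bar M$ is simply connected.

We have $|\grad\Phi|=\sqrt2$. Therefore $\Phi(x)\leq\sqrt2\,(d(x,c_p(t))-t)$ for all $x$, $p$ and $t$. Letting $t\to\infty$ gives $\Phi\leq b_p$. Equality holds along $c_p$, and these geodesics fill $\bar M$.
\end{proof}

\begin{prop}\label{nullline}
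There is a nonzero null vector $v$ that lies in $\Gamma(p')$ for all $p'\in M$.
\end{prop}

\begin{proof}
Apply Lemma \ref{continuation} with $\cP$ the whole bundle. Then $k\geq1$, and the whole fibre $\cE_{s_0}$ lies in $M$, with Gauss map $s_0$. As before we may assume that the matrices in $\cV$ have zero second column. Then \eqref{affine} involves only the first row of $u$. Put $v=(e_2,0,0)$.

Let $Z\subset\bar M$ be the set defined by \eqref{affine}. It is invariant under the flow of $N_{s_0}$, because the gradient $-\sqrt2\iota\tau$ of $\partial_\tau\psi(s_0,\cdot)$ is orthogonal to $N_{s_0}$. So $Z$ is the union of the normal geodesics through $\cE_{s_0}$, and $\Phi=\psi(s_0,\cdot)$ on $Z$.

Let $p'\in M$, and write $b_{p'}=b_F$ for a frame $F$ of $\Gamma(p')$ with blocks $(F_1,F_2,F_3)$. Proposition \ref{foliation} gives $b_F\geq\psi(s_0,\cdot)$ on $Z$. By \eqref{bF} and \eqref{psi} this means
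\begin{equation}\label{lower}
|\det(F_1+uF_2+wF_3)|\geq e^{\chi(s_0)}
\end{equation}
whenever $u$ satisfies \eqref{affine} and $w+w^*+uu^*<0$. By continuity, \eqref{lower} also holds when $w+w^*+uu^*=0$.

Suppose that some $z\in\Gamma(p')$ has $\langle v,z\rangle=e_2^*z_3\neq0$. Choose the first row of $u$ so that \eqref{affine} holds, and then its second row so that $u^*z_3=z_2$. We have
\[
\re\bigl(z_3^*(z_1+\tfrac12uz_2)\bigr)=\tfrac12\langle z,z\rangle=0 .
\]
So there is $\omega\in\fu_2$ with $\omega z_3=-z_1-\frac12uz_2$. For $w=\omega-\frac12uu^*$ we get $w+w^*+uu^*=0$ and $z_1+uz_2+wz_3=0$. Then $F_1+uF_2+wF_3$ is singular, contradicting \eqref{lower}.

Hence $v\perp\Gamma(p')$. As $\Gamma(p')$ is a maximal isotropic subspace, it contains $v$.
\end{proof}

By Proposition \ref{nullline} and \eqref{split}, each $b_p$ has the form $a_v+\ell_{z(p)}\circ\pi_v$. Proposition \ref{foliation} then gives
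\[
\Phi=a_v+f\circ\pi_v,\qquad f=\min_{p\in M}\ell_{z(p)} .
\]
The function $f$ is smooth by \eqref{product}. At every point it agrees with one of the functions $\ell_{z(p)}\geq f$, so $|\grad f|=1$. Finally, Proposition \ref{foliation} shows that $M$ is embedded as $\Phi^{-1}(0)=M_f$, and Lemma \ref{Mf} gives \eqref{fcond}.

Conversely, by Lemma \ref{Mf}, every $f$ satisfying \eqref{fcond} defines a closed, and hence complete, connected horizontal hypersurface. This proves Theorem \ref{complete}.

\begin{thebibliography}{9}

\bibitem{BS1} J.~Berndt and Y.~J.~Suh, Real hypersurfaces in complex two-plane Grassmannians, \emph{Monatsh. Math.} \textbf{127} (1999), 1--14.

\bibitem{BS2} J.~Berndt and Y.~J.~Suh, Hypersurfaces in the noncompact Grassmann manifold $SU_{2,m}/S(U_2U_m)$, arXiv:0911.3081. Published as: Hypersurfaces in noncompact complex Grassmannians of rank two, \emph{Internat. J. Math.} \textbf{23} (2012), 1250103. Our references are to the arXiv version.

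\bibitem{BT} J.~Berndt and H.~Tamaru, Cohomogeneity one actions on noncompact symmetric spaces with a totally geodesic singular orbit, \emph{Tohoku Math. J.} \textbf{56} (2004), 163--177.

\bibitem{CKO} J.~T.~Cho, M.~Kimura and M.~Ortega, A twistor construction of Hopf real hypersurfaces in complex hyperbolic space, arXiv:2206.12334.

\bibitem{Eb} P.~B.~Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, Chicago, 1996.

\bibitem{Ep} C.~L.~Epstein, The hyperbolic Gauss map and quasiconformal reflections, \emph{J. Reine Angew. Math.} \textbf{372} (1986), 96--135.

\bibitem{Fe} D.~Ferus, On the completeness of nullity foliations, \emph{Michigan Math. J.} \textbf{18} (1971), 61--64.

\bibitem{IR} T.~A.~Ivey and P.~J.~Ryan, Hopf hypersurfaces of small Hopf principal curvature in $\C H^2$, \emph{Geom. Dedicata} \textbf{141} (2009), 147--161.

\bibitem{LL} R.-H.~Lee and T.-H.~Loo, $\mathfrak D^\perp$-invariant real hypersurfaces in complex Grassmannians of rank two, \emph{Rev. Un. Mat. Argentina} \textbf{61} (2020), 197--207; arXiv:1712.04478.

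\end{thebibliography}

\end{document}
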